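\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Poincar\'e inequality\\ with visibility constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kassmann and Wagner established Poincar\'e inequalities on large dumbbell
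shaped domains for nonlocal forms that only involve pairs of mutually visible
points. We give a short and self-contained proof. It rests on one elementary
estimate for sets that see each other and needs no comparison with the
unconstrained form. The argument also determines exactly which domains admit
the improved scaling $R^{d-1+sp}$. This clarifies the original hypothesis for
that scaling, which is degenerate as stated and insufficient if infinite tubes
are admitted as corridors.
\end{abstract}

\noindent{\it AMS Subject Classification}: 46E35, 26D15, 47G20\\
\noindent{\it Keywords}: Nonlocal forms, Poincar\'e inequalities, uniform
domains, dumbbell shaped domains

\section{Introduction}\label{sec:intro}

\subsection{Motivation and Setup}

The purpose of this note is to give a simple proof of the main theorem of
Kassmann and Wagner \cite{KaWa22}. Think of two large rooms joined by a narrow
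corridor. A stable process jumps from one room to the other regardless of the
walls. If a jump is permitted only when the segment between its endpoints
stays in the domain, then every passage has to use the corridor. The theorem
measures the effect of this bottleneck on the Poincar\'e constant.

Let us fix the setting. Two points of an open set $D\subset\R^d$ \emph{see each
other} if the segment joining them lies in $D$. Two sets see each other if
every point of the first sees every point of the second. The domains are those
of \cite{KaWa22}; uniform domains are recalled in
Definition~\ref{def:uniform}.

\medskip
\noindent\textbf{Condition A:} $D=D^-\cup\Gamma\cup D^+$ with a uniform domain
$\Gamma$ (the corridor) and disjoint open convex sets $D^\pm$ (the ends), such
that
\begin{enumerate}[(i)]
\item $\Gamma^*:=\Gamma\setminus(D^-\cup D^+)$ is bounded,
\item $|\Gamma\cap D^\pm|>0$,
\item for some $R_0>0$ one has $|D^\pm\cap B(x_0,R)|\asymp R^d$ whenever
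$x_0\in\Gamma^*$ and $R\ge R_0$.
\end{enumerate}

Given $x_0\in\Gamma^*$, we write $D_R=D\cap B(x_0,R)$ and
$D_R^\pm=D^\pm\cap B(x_0,R)$, and $D_{R,x}$ for the set of points of $D_R$
that see $x$. As in \cite[Theorem 16]{KaWa22}, the radius $R_0$ is taken
sufficiently large. This does not affect Condition A, and it is needed because
$D_R$ can be disconnected as long as the ball does not contain $\Gamma^*$.

\subsection{Results}

We consider two conditions on the visibility through the corridor. The first
is the one used in \cite{KaWa22}:
\begin{equation}\label{eq:C}\tag{C}
|\widetilde\Gamma\cap D_R^\pm|\gtrsim R\quad(R\ge R_0)
\qquad\text{for some convex set }\widetilde\Gamma\subset\Gamma .
\end{equation}
The second concerns the set
$V_R=\{(x,y)\in D_R^-\times D_R^+ : x\text{ sees }y\}\subset\R^{2d}$:
\begin{equation}\label{eq:V}\tag{V}
|V_R|\gtrsim R^{d+1}\qquad(R\ge R_0).
\end{equation}

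\begin{theorem}\label{thm:main}
Let $s\in(0,1)$ and $1\le p<d/s$, and let $D$ satisfy Condition A. The
following holds for all $R\ge R_0$ and $u\in L^p(D_R)$.
\begin{enumerate}[(i)]
\item One has
\begin{equation}\label{eq:main1}
\int_{D_R}|u-u_{D_R}|^p\dx\lesssim
R^d\int_{D_R}\int_{D_{R,x}}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\dy\dx .
\end{equation}
\item If $s<1/p$ and \eqref{eq:C} or \eqref{eq:V} holds, then
\begin{equation}\label{eq:main2}
\int_{D_R}|u-u_{D_R}|^p\dx\lesssim
R^{d-1+sp}\int_{D_R}\int_{D_{R,x}}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\dy\dx .
\end{equation}
\end{enumerate}
\end{theorem}

Without the alternative \eqref{eq:V}, this is \cite[Theorem 3]{KaWa22}. We
prove it for the general kernels of \cite[Theorem 16]{KaWa22}, see
Theorem~\ref{thm:general}.

Let us explain why \eqref{eq:V} has been added. For a uniform corridor,
\eqref{eq:C} can hold only if $d=1$ and $D=\R$ (Lemma~\ref{lem:C}). The
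situation that \cite[Example 13]{KaWa22} has in view is an infinite straight
tube joining two half-spaces. For $d\geq2$ such a tube is not uniform, but the
domain satisfies Condition A with a truncated tube, and it satisfies
\eqref{eq:V} (Example~\ref{ex:halfspaces}). One cannot simply admit infinite
tubes as corridors, for then \eqref{eq:C} no longer implies \eqref{eq:main2}
(Example~\ref{ex:quadrants}). Our second result shows that
Theorem~\ref{thm:main} covers every case in which \eqref{eq:main2} is true.

\begin{theorem}\label{thm:necessary}
Let $p\ge1$ and $0<s<1/p$, and let $D$ satisfy Condition A. If
\eqref{eq:main2} holds for all large $R$, then so does \eqref{eq:V}.
\end{theorem}

Let us compare our proof with earlier work. In \cite{KaWa22} the corridor is
controlled by an $L^p$-version of \cite[Theorem 2]{KaWa22}, which says that the
constrained and the unconstrained form are comparable on bounded uniform
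domains. That theorem extends results of Dyda \cite{Dyd06} and of Prats and
Saksman \cite{PrSa17}. Its proof uses duality and two summation lemmas for
Whitney cubes from \cite{PrTo15}; see \cite{Rut18,Har26} for related results
and other proofs. For the kernel $|x-y|^{-d-sp}$ and a bounded corridor one
could instead quote the fractional Poincar\'e inequality on John domains of
Hurri-Syrj\"anen and V\"ah\"akangas \cite[Theorem 4.3]{HuVa13}, whose proof
goes through a logarithmic estimate for porous sets. We use none of these
results. The corridor is handled by a pointwise bound in terms of one function
whose integral is the energy up to a constant, and part (ii) by one
integration over $V_R$.

Several ingredients are borrowed. Joining Whitney cubes to a fixed cube is a
classical device, see Boman \cite{Bom82}; for nonlocal forms it is used in
\cite{HuVa13}, which is the work closest to Step 1 below. Pointwise bounds
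along chains go back at least to \cite{HaKo00} and appear in
\cite[Theorem 4.10]{HuVa13}. The dyadic summation in Step 2 is taken from
\cite{KaWa22}, as is the idea of testing with a function that is constant on
each end.

\subsection{Organization of the article and notation}

\emph{Organization:} Section~\ref{sec:poincare} contains the complete proof of
Theorem~\ref{thm:main}. Section~\ref{sec:visibility}, which is not needed for
that proof, contains the proof of Theorem~\ref{thm:necessary} and the two
examples. All statements about \cite{KaWa22}, including the numbering, refer to
its arXiv version.

\medskip
\noindent\emph{Notation:} The mean of $u$ over $A$ is $u_A$. A cube $P$ has
side length $\LL(P)$, and $\kappa P$ is the concentric cube of side length
$\kappa\LL(P)$. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may
depend on the domain, on $p$ and on the kernel, but not on $u$, $R$, $x_0$ or
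the cubes under consideration.

\section{Poincar\'e inequality on dumbbell shaped domains}\label{sec:poincare}

We first recall the notion of a uniform domain used in \cite{PrSa17,KaWa22}. A
Whitney decomposition $\cW$ of an open set $\Gamma\ne\R^d$ is a family of
closed dyadic cubes with disjoint interiors and union $\Gamma$ such that
$\diam Q\le\dist(Q,\partial\Gamma)\lesssim\diam Q$. Put
$\Delta(Q,S)=\LL(Q)+\dist(Q,S)+\LL(S)$.

\begin{definition}\label{def:uniform}
$\Gamma$ is \emph{uniform} if, for some $\cW$ and $\varepsilon>0$, any two cubes
$Q,S\in\cW$ are joined by an \emph{admissible chain}, i.e., by cubes
$Q=P_1,\dots,P_k=S$ of $\cW$ with $P_j\cap P_{j+1}\neq\emptyset$ and
\begin{equation}\label{eq:chain}
\sum_{j=1}^k\LL(P_j)\le\frac{\Delta(Q,S)}{\varepsilon},\qquad
\LL(P_j)\ge\varepsilon\min\{\Delta(Q,P_j),\Delta(P_j,S)\}.
\end{equation}
We also count $\R^d$ as uniform.
\end{definition}

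In \cite{KaWa22} one also prescribes which term of the minimum applies to which
part of the chain; we do not need this. By deleting loops we may assume that
the cubes of a chain are distinct. Two properties of $\cW$ will be used.
\begin{itemize}
\item[(W1)] The cubes meeting a given bounded set have bounded size.
\item[(W2)] Intersecting cubes have comparable size and see each other.
\end{itemize}
Both hold because $\diam P\le\dist(z,\partial\Gamma)\lesssim\diam P$ for
$z\in P$. In particular, all cubes containing $z$ lie in the closure of the
ball $B(z,\dist(z,\partial\Gamma))\subset\Gamma$, which gives the visibility.

\medskip
Let $p\ge1$, and let $\ell:(0,\infty)\to(0,\infty)$ be measurable with
\begin{equation}\label{eq:ell}
\lambda^{-\gamma}\lesssim\frac{\ell(\lambda r)}{\ell(r)}\lesssim\lambda^{-\delta}
\qquad(\lambda\ge1,\ r>0)
\end{equation}
for some $0<\delta\le\gamma<d$. For $u\in L^p(D_R)$ define a measure $\mu$ on
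$D_R$ and the energy $\cE$ by
\[
\mu(A)=\int_A\int_{D_{R,x}}|u(x)-u(y)|^p\,\frac{\ell(|x-y|)}{|x-y|^d}\dy\dx,
\qquad \cE=\mu(D_R).
\]

\begin{theorem}\label{thm:general}
Let $D$ satisfy Condition A. Then, for all $R\ge R_0$ and $u\in L^p(D_R)$,
\[
\int_{D_R}|u-u_{D_R}|^p\dx\lesssim R^d\,\cE .
\]
If \eqref{eq:V} holds, then $R^d$ can be replaced by $R^{d-1}/\ell(R)$.
\end{theorem}

For sets $A,A'\subset D_R$ of positive measure let
\[
\rho(A,A')=\Big(\frac1{|A||A'|}\int_A\int_{A'}|u(x)-u(y)|^p\dy\dx\Big)^{1/p}.
\]
Minkowski's inequality on $A\times A'\times A''$ and Jensen's inequality give
\begin{equation}\label{eq:rho}
\rho(A,A'')\le\rho(A,A')+\rho(A',A''),\qquad
\int_A|u-u_{A'}|^p\dx\le|A|\,\rho(A,A')^p .
\end{equation}
Everything will follow from the next observation.

\begin{lemma}\label{lem:jump}
Let $A,A'\subset D_R$ with $\diam(A\cup A')\lesssim r$. If $V\subset A\times A'$
is a measurable set of pairs that see each other, then
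\begin{equation}\label{eq:pairs}
\iint_V|u(x)-u(y)|^p\dy\dx\lesssim\frac{r^d}{\ell(r)}\,\mu(A).
\end{equation}
In particular, if $A$ and $A'$ see each other and $|A|,|A'|\gtrsim r^d$, then
\begin{equation}\label{eq:jump}
\rho(A,A')^p\lesssim\frac{\mu(A)}{r^d\ell(r)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, the kernel is $\gtrsim\ell(r)/r^d$ on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $\cE<\infty$. Since
$\int_{D_R}|u-u_{D_R}|^p\le2^p\int_{D_R}|u-c|^p$ for every constant $c$, we are
free to choose the constant that is subtracted. If $\Gamma=\R^d$, then $D_R$ is
a ball, and \eqref{eq:jump} with $A=A'=D_R$ gives both claims. So let
$\Gamma\neq\R^d$.

Let $G$ be the intersection of $\Gamma$ with a ball so large that
$\Gamma^*\subset G$ and the sets $G^\pm=G\cap D^\pm$ have positive measure. Fix
$Q_0\in\cW$, and join each cube $Q\in\cW$ that meets $G$ to $Q_0$ by an
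admissible chain. By (W1) and \eqref{eq:chain}, all these chains lie in one
bounded set. We take $R_0\ge1$ so large that this set is contained in
$B(x_0,R_0)$ for every $x_0\in\Gamma^*$. Put $c=u_{Q_0}$.

\medskip\noindent\emph{Step 1: The corridor.}
Every cube $P$ in the chain of $Q$ satisfies $\LL(P)\gtrsim\Delta(Q,P)$. Indeed,
by \eqref{eq:chain} either $\LL(P)\ge\varepsilon\Delta(Q,P)$ or
$\LL(P)\ge\varepsilon\LL(Q_0)$, and $\Delta(Q,P)\lesssim1$. Hence
$Q\subset\kappa P$ with a fixed $\kappa$. Summing over all cubes that occur in
some chain, each taken once, we define
\[
g=\sum_P\frac{\mu(P)}{|P|}\,\mathbf 1_{\kappa P},\qquad\text{so that}\qquad
\int_{\R^d}g\dx\le\kappa^d\,\cE .
\]
Let $P_1,\dots,P_k$ be the chain of $Q$, put $P_{k+1}=Q_0$, and let $x\in Q$.
We have $x\in\kappa P_j$, and $\ell(r)\gtrsim r^{-\delta}$ for $r\lesssim1$.
Thus (W2) and \eqref{eq:jump} give
$\rho(P_j,P_{j+1})^p\lesssim\LL(P_j)^\delta g(x)$. Moreover,
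$|x-y|\lesssim\LL(P_j)$ for $y\in P_j$, and $0<\delta/p<d$. Therefore
\[
\sum_{j=1}^k\LL(P_j)^{\delta/p}
\lesssim\sum_{j=1}^k\int_{P_j}|x-y|^{\delta/p-d}\dy
\le\int_{B(x,2R_0)}|x-y|^{\delta/p-d}\dy\lesssim1 .
\]
By \eqref{eq:rho} we obtain $\rho(Q,Q_0)^p\lesssim g(x)$ for all $x\in Q$, and
hence $\int_Q|u-c|^p\lesssim\int_Q g$. Summation over $Q$ yields
\begin{equation}\label{eq:corridor}
\int_G|u-c|^p\dx\lesssim\cE .
\end{equation}

\noindent\emph{Step 2: The ends.}
Let $r_j=2^{-j}R$, and choose $n$ with $R_0\le r_n<2R_0$. Put $A_j=D^\pm_{r_j}$
for $0\le j\le n$ and $A_{n+1}=G^\pm$. These sets decrease, they see each other
because $D^\pm$ is convex, and $|A_{j+1}|\gtrsim r_j^d$. Since
$\ell(r)\gtrsim r^{-\gamma}$ for $r\ge1$ and $\gamma<d$, \eqref{eq:jump} gives
\[
\rho(D_R^\pm,G^\pm)\le\sum_{j=0}^n\rho(A_j,A_{j+1})
\lesssim\cE^{1/p}\sum_{j=0}^n r_j^{(\gamma-d)/p}\lesssim\cE^{1/p}.
\]
By \eqref{eq:corridor} we also have $|u_{G^\pm}-c|^p\lesssim\cE$. Hence, by
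\eqref{eq:rho},
\begin{equation}\label{eq:ends}
\int_{D_R^\pm}|u-c|^p\dx\lesssim R^d\,\cE .
\end{equation}
As $D_R=D_R^-\cup G\cup D_R^+$, the first claim is the sum of
\eqref{eq:corridor} and \eqref{eq:ends}.

\medskip\noindent\emph{Step 3: Jumps from end to end.}
Assume \eqref{eq:V}, and let $m^\pm$ be the mean of $u$ over $D_R^\pm$. By
\eqref{eq:jump} with $A=A'=D_R^\pm$,
\begin{equation}\label{eq:convex}
\int_{D_R^\pm}|u-m^\pm|^p\dx\lesssim\frac{\cE}{\ell(R)} .
\end{equation}
We integrate the $p$-th power of
\[
|m^--m^+|\le|m^--u(x)|+|u(x)-u(y)|+|u(y)-m^+|
\]
over $(x,y)\in V_R$. Each of the three terms contributes
$\lesssim R^d\cE/\ell(R)$: the middle one by \eqref{eq:pairs}, the outer ones by
\eqref{eq:convex} after enlarging $V_R$ to $D_R^-\times D_R^+$. So \eqref{eq:V}
gives $|m^--m^+|^p\lesssim\cE/(R\ell(R))$. Furthermore,
$|m^+-c|^p\lesssim\cE$ by \eqref{eq:ends}, and thus
$\int_G|u-m^+|^p\lesssim\cE$ by \eqref{eq:corridor}. Together with
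\eqref{eq:convex} and $\ell(R)\lesssim1$ this shows
\[
\int_{D_R}|u-m^+|^p\dx\lesssim
\cE+\frac{\cE}{\ell(R)}+R^d|m^--m^+|^p
\lesssim\frac{R^{d-1}}{\ell(R)}\,\cE .\qedhere
\]
\end{proof}

It remains to deal with \eqref{eq:C}.

\begin{lemma}\label{lem:C}
If Condition A and \eqref{eq:C} hold, then $\Gamma=\R^d$ and $d=1$. In
particular, \eqref{eq:V} holds.
\end{lemma}

\begin{proof}
Suppose $\Gamma\ne\R^d$, and let $t>0$. By \eqref{eq:C} there are points
$x^\pm\in\Gamma\cap D^\pm$ at distance at least $t$ from $\Gamma^*$. Join cubes
$Q^\pm\ni x^\pm$ by an admissible chain. Its union is connected, so it is not
covered by the disjoint open sets $D^\pm$. Hence one of its cubes $P$ meets
$\Gamma^*$. Then $\Delta(Q^\pm,P)\ge t/\sqrt d$, and \eqref{eq:chain} gives
$\LL(P)\ge\varepsilon t/\sqrt d$. For large $t$ this contradicts (W1). Thus
$\Gamma=\R^d$. A hyperplane separating $D^-$ from $D^+$ now lies in the bounded
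set $\Gamma^*$, so $d=1$. Finally, $|V_R|=|D_R^-||D_R^+|\asymp R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:general} with $\ell(r)=r^{-sp}$ and $\delta=\gamma=sp$,
together with Lemma~\ref{lem:C}.
\end{proof}

\section{Visibility through the corridor}\label{sec:visibility}

In this section we show that \eqref{eq:V} is necessary for \eqref{eq:main2},
and we test it on two domains. Here $\ell(r)=r^{-sp}$ with $sp<1$.

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $H$ be a hyperplane separating $D^-$ from $D^+$, and let $u$ be the
indicator function of the open half-space bounded by $H$ that contains $D^+$.
The left-hand side of \eqref{eq:main2} is $\gtrsim R^d$, so
$\cE\gtrsim R^{1-sp}$.

Only pairs $(x,x+w)$ that see each other and have $u(x)\ne u(x+w)$ contribute
to $\cE$. The segment of such a pair meets $H\cap D\subset\Gamma^*$. For fixed
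$w$, the point $x$ therefore lies in the prism $(H\cap\Gamma^*)-[0,1]w$, which
has measure $\lesssim|w|$. Also, such a pair either has one point in $\Gamma^*$
or belongs to $V_R$ up to order. Splitting at $|w|=\theta R$ we obtain,
uniformly in $\theta\in(0,1)$,
\begin{align*}
R^{1-sp}\lesssim\cE
&\lesssim\int_{|w|\le\theta R}|w|^{1-d-sp}\,\mathrm{d}w
+\frac{R^d+|V_R|}{(\theta R)^{d+sp}}\\
&\lesssim(\theta R)^{1-sp}+\frac{R^d+|V_R|}{(\theta R)^{d+sp}} .
\end{align*}
For a small fixed $\theta$ the first term is absorbed. Hence
$R^{d+1}\lesssim R^d+|V_R|$, which gives \eqref{eq:V} for large $R$.
\end{proof}

In the examples we write $x=(x_1,\tilde x)\in\R\times\R^{d-1}$ with $d\ge2$,
and we let $T=\{|\tilde x|<1\}$, $D=D^-\cup T\cup D^+$ and $x_0=0$. Both domains
satisfy Condition A with the bounded convex corridor $\Gamma=T\cap\{|x_1|<2\}$.
In both, $|T\cap D_R^\pm|\asymp R$, so \eqref{eq:C} would hold if $T$ were
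admitted as the corridor.

\begin{example}\label{ex:halfspaces}
Let $D^\pm=\{\pm x_1>1\}$, as in \cite[Example 13]{KaWa22}, and let $R>12$.
Take $w$ with $R/4<w_1<R/2$ and $|\tilde w|<w_1/4$, and take
$x=(0,\tilde z)-tw$ with $|\tilde z|<1/2$ and $1/3<t<2/3$. Then $x\in D_R^-$ and
$x+w\in D_R^+$. The segment between these points stays in $T$ while its first
coordinate is in $[-1,1]$, so $(x,x+w)\in V_R$. The vectors $w$ fill a set of
measure $\asymp R^d$, and for each of them the points $x$ fill a set of measure
$\asymp R$. Thus \eqref{eq:V} holds, and so does \eqref{eq:main2}.
\end{example}

\begin{example}\label{ex:quadrants}
Let $d=2$ and $D^\pm=\{\pm x_1>1,\ x_2>-1\}$. Let $(x,y)\in V_R$ with
$x=(-a,x_2)$ and $y=(b,y_2)$, so that $1<a,b<R$. The segment crosses the
vertical axis at height $(bx_2+ay_2)/(a+b)$, which must be less than $1$. Hence
\[
b(x_2+1)+a(y_2+1)<2(a+b),\qquad x_2+1>0,\qquad y_2+1>0 .
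\]
These inequalities confine $(x_2,y_2)$ to a triangle of area $2(a+b)^2/(ab)$.
Therefore
\[
|V_R|\le\int_1^R\!\int_1^R\frac{2(a+b)^2}{ab}\,\mathrm{d}a\,\mathrm{d}b
\lesssim R^2\log R .
\]
So \eqref{eq:V} fails. By Theorem~\ref{thm:necessary}, \eqref{eq:main2} fails
whenever $sp<1$, although $D$ contains the strip $T$.
\end{example}

\begin{remark}
The argument for \eqref{eq:main2} in \cite{KaWa22} applies a Poincar\'e
inequality with constant $\ell(\diam K)^{-1}$ to the truncated tube
$K=\widetilde\Gamma\cap B(x_0,R)$. That inequality is derived there for sets
with $|K|\gtrsim(\diam K)^d$, which a long tube does not satisfy when $d\ge2$.
Step 3 avoids this point by using all of $V_R$. The pairs inside the tube make
up a part of $V_R$ of measure $\asymp R^2$ only.
\end{remark}

\begin{thebibliography}{HuVa13}

\bibitem[Bom82]{Bom82}
J.~Boman, \emph{$L_p$-estimates for very strongly elliptic systems},
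Report no.~29, Department of Mathematics, University of Stockholm, 1982.

\bibitem[Dyd06]{Dyd06}
B.~Dyda, \emph{On comparability of integral forms},
J. Math. Anal. Appl. 318 (2006), 564--577.

\bibitem[HaKo00]{HaKo00}
P.~Haj{\l}asz and P.~Koskela, \emph{Sobolev met Poincar\'e},
Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem[Har26]{Har26}
D.~Harutyunyan, \emph{Singularity removal in nonlocal operator inequalities on
uniform domains: A $(Q,1)\Rightarrow(\Omega,\rho)$ theorem},
arXiv:2610.39437.

\bibitem[HuVa13]{HuVa13}
R.~Hurri-Syrj\"anen and A.~V.~V\"ah\"akangas,
\emph{On fractional Poincar\'e inequalities},
J. Anal. Math. 120 (2013), 85--104; arXiv:1111.3604.

\bibitem[KaWa22]{KaWa22}
M.~Kassmann and V.~Wagner,
\emph{Nonlocal quadratic forms with visibility constraint},
Math. Z. (2022); arXiv:1810.12289.

\bibitem[PrSa17]{PrSa17}
M.~Prats and E.~Saksman,
\emph{A $T(1)$ theorem for fractional Sobolev spaces on domains},
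J. Geom. Anal. 27 (2017), 2490--2538.

\bibitem[PrTo15]{PrTo15}
M.~Prats and X.~Tolsa, \emph{A $T(P)$ theorem for Sobolev spaces on domains},
J. Funct. Anal. 268 (2015), 2946--2989.

\bibitem[Rut18]{Rut18}
A.~Rutkowski,
\emph{Reduction of integration domain in Triebel--Lizorkin spaces},
arXiv:1810.11353.

\end{thebibliography}

\end{document}
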